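\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SN}{\mathit{SN}}
\DontPrintSemicolon

\title{A Simpler Algorithm for Constrained Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correlation Clustering asks for a partition of the $n$ nodes of a graph that minimizes the number of edges between clusters plus the number of non-edges inside clusters. In Constrained Correlation Clustering, some pairs of nodes are also required to share a cluster, and some are forbidden to.

Fischer, Kipouridis, Klausen and Thorup [STACS '25] gave a deterministic $16$-approximation for this problem in $\widetilde O(n^3)$ time, and Veldt lowered the factor to $3+\epsilon$. Both algorithms approximately solve a covering LP and use its solution to choose pivots.

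We prove the theorem of Fischer et al.\ by a short counting argument, with the better factor $7$ and running time $O(n^3)$. The algorithm greedily marks disjoint sets of at most three pairs that no valid clustering can satisfy together. It then repeatedly pivots on a node of maximum degree. Neither the algorithm nor its analysis involves a linear program, and the proof relies on no outside result.
\end{abstract}

\section{Introduction}

Many clustering tasks come with nothing more than pairwise opinions: these two items look alike, those two do not. \emph{Correlation Clustering} records such opinions in a graph $G=(V,E)$. An edge asks for its endpoints to be placed together, and a non-edge asks for them to be placed apart. The task is to partition $V$ so that as few requests as possible are turned down.

Some information is certain, however. We may know that two records describe the same person, or that they cannot. \emph{Constrained Correlation Clustering} therefore adds \emph{friendly} pairs, which have to end up in one cluster, and \emph{hostile} pairs, which have to end up in two. This paper is about how little is needed to approximate the constrained problem quickly and deterministically.

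\subsection{Previous Results}

The study of Correlation Clustering began with Bansal, Blum and Chawla~\cite{BBC}, who showed NP-hardness and found the first constant-factor approximation. A standard lower bound on the optimum comes from \emph{bad triplets}, that is, three nodes spanning exactly two edges. Every clustering gets a pair of each bad triplet wrong.

\paragraph{PIVOT.}
A \textsc{PIVOT} algorithm selects a node, turns its closed neighborhood into a cluster, and continues with the other nodes. Ailon, Charikar and Newman~\cite{ACN} showed that uniformly random pivots give an expected $3$-approximation. Van Zuylen and Williamson~\cite{vZW} introduced a deterministic rule, which assigns budgets to the pairs and takes the pivot with the least ratio of cost incurred to budget consumed.

Veldt~\cite{Veldt22} obtained a $6$-approximation by flipping all pairs in a maximal family of pair-disjoint bad triplets before pivoting. For Cluster Deletion, the special case in which the hostile pairs are the non-edges and no pair is friendly, Balmaseda, Xu, Cao and Veldt~\cite{BXCV} showed that the ratio rule can be avoided. After deleting the edges of a maximal family of edge-disjoint bad triplets, pivoting on nodes of maximum degree gives a $3$-approximation.

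\paragraph{Constrained Correlation Clustering.}
The constrained problem is due to van Zuylen and Williamson~\cite{vZW}, who gave a deterministic $3$-approximation. Azizeddin, Kipouridis and Varma~\cite{AKV} recently went below $16/7$, and Cao and Xu~\cite{CX} reached $2+\epsilon$ with a randomized algorithm. Under the Unique Games Conjecture no constant below $2$ is possible~\cite{Adriaens,AKV,CX}. All of these algorithms solve the metric LP or a stronger relaxation.

Fischer, Kipouridis, Klausen and Thorup~\cite{FKKT} were the first to reach $\widetilde O(n^3)$ time, with a deterministic $16$-approximation. Their proof has three parts. They transform the graph so that pivoting respects the constraints, and bound the damage by a charging argument with five cases. They then approximate a covering LP by multiplicative weights. Finally, they feed its solution to the ratio rule.

Veldt~\cite{Veldt25} improved the factor to $3+\epsilon$ in the same time. He solves a covering LP with additional families of constraints, rounds it to an auxiliary graph, and again applies the ratio rule. He also gave simpler algorithms for instances with only one kind of constraint, including a randomized one for hostile pairs that solves no LP.

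\subsection{Our Contribution}

We give an elementary proof of the main theorem of~\cite{FKKT}, in a slightly stronger form.

\begin{theorem}[Constrained Correlation Clustering]\label{thm:main}
Constrained Correlation Clustering has a deterministic $7$-approximation algorithm that runs in time $O(n^3)$.
\end{theorem}

The algorithm consists of two greedy loops. It needs no LP solver, no rounding threshold and no budgets for choosing pivots. The whole proof is in Section~\ref{sec:algorithm}. Veldt's factor $3+\epsilon$ remains better than ours; what we gain is the simplicity of the proof, and the removal of the logarithmic factors from the running time.

A small example shows that the analysis of this algorithm cannot be improved.

\begin{theorem}[Tightness]\label{thm:tight}
For every integer $t\ge1$ there is an instance with optimal cost $t$ on which Algorithm~\ref{alg:main}, for some order of its first loop, returns a clustering of cost $7t-5$.
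\end{theorem}

\subsection{Overview of Our Techniques}

\paragraph{One kind of conflict.}
As in~\cite{vZW,FKKT}, we group the nodes that friendly pairs force together into \emph{supernodes}, and we pivot in an auxiliary graph. Fischer et al.\ remove two edges whenever they lead from a common supernode to two supernodes that are hostile to each other. Veldt~\cite{Veldt25} calls such edges a dangerous pair, and his LP also has a constraint for each bad triplet of supernodes.

We treat a non-edge as a hostile pair that can be used only once, and we allow the three supernodes involved to coincide. This gives a single notion of \emph{conflict}. It covers bad triplets, dangerous pairs, preferences that contradict the constraints, and pairs of supernodes joined by both edges and non-edges. Following the packing approach of~\cite{Veldt22}, we greedily mark the pairs involved in conflicts until no conflict is left. Each step marks at most two edges and one non-edge, and accounts for one unit of the optimal cost.

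\paragraph{Pivoting by degree.}
In the auxiliary graph, two supernodes are fully connected if an unmarked edge joins them. Since no conflict is left, a neighborhood in this graph contains neither a hostile pair nor an unmarked non-edge. So any choice of pivots is valid, and every pair that is missing inside a cluster is marked.

This is what the maximum-degree argument of Balmaseda et al.~\cite{BXCV} needs. If the pivot has maximum degree, then each node of its cluster has at most as many neighbors outside the cluster as non-neighbors inside it. Hence the marked pairs pay for the cut edges. Lemma~\ref{lem:degree} below is their argument, and on Cluster Deletion instances our algorithm is theirs. The new ingredient is the notion of conflict, which makes that argument work with arbitrary non-edges, friendly pairs and hostile pairs.

\subsection{Open Problems}
\begin{enumerate}
\item Is there a deterministic $3$-approximation for the constrained problem that avoids linear programs altogether?
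\item Apart from the search for conflicts, our algorithm can be implemented in $O(n^2)$ time (Remark~\ref{rem:sparse}). Can a constant factor be reached deterministically in $O(n^2)$ time overall?
\end{enumerate}

\section{Preliminaries}

Let $G=(V,E)$ be a simple undirected graph with $n$ nodes and $m$ edges. A \emph{pair} is a set $uv$ of two distinct nodes, and a \emph{non-edge} is a pair outside $E$. A \emph{clustering} is a partition of $V$. It \emph{violates} an edge whose endpoints lie in different clusters, and a non-edge whose endpoints lie in the same cluster. Its \emph{cost} is the number of pairs it violates.

\begin{definition}[Constrained Correlation Clustering]
The input consists of $G$, a set $F$ of friendly pairs and a set $H$ of hostile pairs. A clustering is \emph{valid} if every pair of $F$, and no pair of $H$, lies inside a cluster. The task is to find a valid clustering of minimum cost, or to report that none exists. We write $\OPT$ for this minimum.
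\end{definition}

The connected components of $(V,F)$ are the \emph{supernodes}. We write $\SN$ for the set of supernodes and $s(v)$ for the one containing $v$. A pair $uv$ \emph{joins} $s(u)$ and $s(v)$, even when these are equal.

A valid clustering never splits a supernode. Thus no valid clustering exists if a hostile pair lies inside a supernode. Otherwise $\SN$ is itself a valid clustering. The algorithm starts with this test, and in the analysis we assume that a valid clustering exists.

\section{A Combinatorial Algorithm for Constrained Correlation Clustering}\label{sec:algorithm}

Initially all pairs are unmarked. The algorithm marks some of them and never removes a mark. At any moment, for supernodes $A$ and $B$, we say that
\begin{itemize}
\item $A$ \emph{attracts} $B$ if $A=B$ or an unmarked edge joins $A$ and $B$;
\item $A$ \emph{repels} $B$ if a hostile pair (marked or not) or an unmarked non-edge joins $A$ and $B$.
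\end{itemize}
Both relations are symmetric, and they may hold at the same time.

\begin{definition}[Conflict]
A \emph{conflict} is a triple $(P,A,B)$ of supernodes, not necessarily distinct, such that $P$ attracts both $A$ and $B$, and $A$ repels $B$. A \emph{witness set} for it consists of
\begin{itemize}
\item an unmarked edge joining $P$ and $A$, omitted if $P=A$;
\item an unmarked edge joining $P$ and $B$, omitted if $P=B$;
\item an unmarked non-edge joining $A$ and $B$, omitted if a hostile pair joins them.
\end{itemize}
If $A=B\neq P$, the same edge serves for the first two items.
\end{definition}

Algorithm~\ref{alg:main} first marks witness sets until no conflict remains. With the marks now fixed, it defines
\[
N(v)=\{\,w\in V : s(v)\text{ attracts }s(w)\,\}.
\]
Note that $v\in N(v)$ and that $N(v)$ is a union of supernodes. The sets $N(v)$ are the closed neighborhoods of the auxiliary graph on which the second phase pivots.

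\begin{algorithm}[ht]
Compute the supernodes\;
\lIf{a hostile pair lies inside a supernode}{\Return ``Impossible''}
\BlankLine
\tcp{Marking phase}
\ForEach{$(P,A,B)\in\SN\times\SN\times\SN$}{
  \While{$(P,A,B)$ is a conflict}{
    Choose a witness set for $(P,A,B)$ and mark its pairs\;
  }
}
\BlankLine
\tcp{Pivoting phase}
$U\gets V$\;
\While{$U\neq\emptyset$}{
  Choose $p\in U$ maximizing $|N(p)\cap U|$\;
  Output the cluster $C=N(p)\cap U$ and set $U\gets U\setminus C$\;
}
\caption{The $7$-approximation. The order of the triples and all ties are arbitrary.}
\label{alg:main}
\end{algorithm}

\paragraph{Correctness.}
We begin with the marking phase, which also supplies our lower bound on $\OPT$.

\begin{lemma}\label{lem:marking}
The marking phase marks at most $\OPT$ witness sets, and it leaves no conflict.
\end{lemma}
\begin{proof}
Fix an optimal valid clustering, and let $W$ be a witness set for a conflict $(P,A,B)$. Suppose the clustering violates no pair of $W$. It does not split supernodes, so $A$ lies in the cluster of $P$: either $A=P$, or $W$ contains an edge joining them. The same holds for $B$. Every pair joining $A$ and $B$ therefore lies inside a cluster. But one such pair is hostile or is a non-edge in $W$, a contradiction.

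So the clustering violates a pair in every witness set that the algorithm marks. These sets are disjoint, since each consists of previously unmarked pairs. Hence there are at most $\OPT$ of them, and in particular the phase terminates.

Marking a pair never creates an attraction or a repulsion. Thus a triple that has stopped being a conflict never becomes one again.
\end{proof}

\begin{lemma}\label{lem:valid}
The output is a valid clustering, and no cluster contains an unmarked non-edge.
\end{lemma}
\begin{proof}
Each cluster contains its pivot, so the pivoting phase ends with a partition of $V$. Every $N(p)$ is a union of supernodes, and by induction so are $U$ and all clusters. Hence no friendly pair is separated.

Let $uv$ be a pair in the cluster of a pivot $p$. Then $s(p)$ attracts both $s(u)$ and $s(v)$. As no conflict is left, $s(u)$ does not repel $s(v)$. So $uv$ is neither hostile nor an unmarked non-edge.
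\end{proof}

\paragraph{Approximation Factor.}
By Lemma~\ref{lem:valid}, the only unmarked pairs that the output can violate are edges between clusters. The choice of pivots keeps their number small.

\begin{lemma}\label{lem:degree}
The number of unmarked edges between clusters is at most twice the number of marked pairs inside clusters.
\end{lemma}
\begin{proof}
Consider the moment when a cluster $C\subseteq U$ is created, and let $v\in C$. By the choice of the pivot, $|N(v)\cap U|\le|C|$. Subtracting $|N(v)\cap C|$ from both sides gives
\[
|N(v)\cap(U\setminus C)|\le|C\setminus N(v)|.
\]
Every unmarked edge $vw$ has $w\in N(v)$, so the left side is at least the number of unmarked edges from $v$ to $U\setminus C$. On the right side, let $w\in C\setminus N(v)$. Then $w\ne v$, and $vw$ is not an unmarked edge. By Lemma~\ref{lem:valid} it is not an unmarked non-edge either, so it is marked.

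Summing over $v\in C$ shows that the number of unmarked edges between $C$ and $U\setminus C$ is at most twice the number of marked pairs inside $C$. Now sum over all clusters. Each unmarked edge between clusters is counted when the first of its endpoints leaves $U$.
\end{proof}

\paragraph{Running Time.}
The only data structure we need is a table of lists.

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} can be implemented in $O(n^3)$ time.
\end{lemma}
\begin{proof}
In $O(n^2)$ time we compute the supernodes and a table with one entry for every two supernodes, equal or not. The entry lists the unmarked edges and the unmarked non-edges that join them, and records whether a hostile pair does. Testing a triple then takes constant time. So does marking a witness set, whose pairs we remove from the fronts of the lists. There are at most $n^3$ triples and, by Lemma~\ref{lem:marking}, at most $\OPT\le\binom n2$ witness sets. The pivoting phase has at most $n$ rounds, and each can compute all values $|N(p)\cap U|$ from scratch in $O(n^2)$ time.
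\end{proof}

It remains to add up the violated pairs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:valid} and~\ref{lem:time} give validity and the running time. In the output, let $a$ be the number of marked edges between clusters, $b$ the number of marked edges inside clusters, and $c$ the number of marked non-edges inside clusters. A witness set has at most two edges and one non-edge, so Lemma~\ref{lem:marking} gives
\[
a+b\le2\,\OPT\qquad\text{and}\qquad c\le\OPT.
\]
The output violates $a+c$ marked pairs. By Lemmas~\ref{lem:valid} and~\ref{lem:degree}, it violates at most $2(b+c)$ unmarked pairs. Its cost is therefore at most
\[
a+c+2(b+c)\le2(a+b)+3c\le7\,\OPT.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sparse}
The running time can be sharpened to $O(n(n+m))$. The marking phase only has to visit triples $(P,A,B)$ in which $P$ attracts $A$ at the start, and there are at most $(n+2m)n$ of them. The pivoting phase takes $O(n^2)$ time if we store the values $|N(p)\cap U|$ and update them whenever a node leaves $U$.
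\end{remark}

\section{Tightness of the Analysis}

The example needs no hard constraints. Like the \textsc{PIVOT} lower bound of~\cite{FKKT}, it is a complete graph with a matching removed.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Take $t$ groups of three nodes $p_i,a_i,b_i$, and let $F=H=\emptyset$. Every pair is an edge except for $a_1b_1,\dots,a_tb_t$. A single cluster has cost $t$.

Let the marking phase begin with the triples $(\{p_i\},\{a_i\},\{b_i\})$. It marks the three pairs inside each group, so $\OPT=t$ by Lemma~\ref{lem:marking}. No repulsion remains, and nothing else is marked.

Each $N(v)$ now contains all nodes except the other two in the group of $v$. Thus the first pivot takes all but two nodes, and these two become singletons. The output violates the $6(t-1)$ edges from the two singletons to the other groups, the $t-1$ non-edges of the other groups, and the two edges in the pivot's group. The total is $7t-5$.
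\end{proof}

\end{document}
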